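\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\bs}{\boldsymbol{\sigma}}
\begin{document}

\begin{center}
\large\bf Velocities of distant objects in General Relativity without spherical symmetry
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare two velocities of a remote object: the rate $v_{fl}$ at which its proper distance grows, and the velocity $V$ obtained by parallel transport at constant time. Emtsova and Toporensky showed that $V=\tanh v_{fl}$ along radial lines of spherically symmetric synchronous metrics. We find the exact relation for every synchronous metric and every peculiar velocity. If space expands along the connecting geodesic, the Lorentz factor of a comoving object lies between $\cosh v_{fl}$ and $\cosh v_{fl}\cosh S$, where $S$ is the integrated transverse shear, and the whole interval is attained. We also prove a converse of the spherical result. An analytic solution of the Einstein equations with a perfect fluid at rest in a synchronous frame is spherically symmetric about an observer if the hyperbolic tangent formula holds for this one observer during an interval of time.
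\end{abstract}

\section{Introduction}

General Relativity offers several inequivalent velocities for a distant object. The derivative of the proper distance gives the Hubble law and may exceed the speed of light \cite{Davis}. Parallel transport of the 4-velocity always gives a subluminal result, which depends on the path. The path can be a light ray \cite{Synge,Bunn,Kaiser}, a spacelike geodesic of the space-time \cite{Bolos}, or a geodesic of a slice $t=const$. We use the last choice, for which both velocities refer to the same moment.

For FRW metrics Chodorowski \cite{Chod} found
\begin{equation}\label{law}
|V|=|\tanh v_{fl}|,
\end{equation}
see also \cite{Kaya,Shojai}. The most general form of this relation known to us is due to Emtsova and Toporensky \cite{ET}:
\begin{equation}\label{ET}
V=\tanh(\artanh v_{loc}+v_{fl}).
\end{equation}
It requires a spherically symmetric synchronous metric, a radial path and a radial peculiar velocity $v_{loc}$. Flow and peculiar velocities for non-radial motion near spherical black holes were studied later in \cite{TZ}. In a general space-time the transport is known to be a succession of infinitesimal Lorentz transformations \cite{Shojai}, a picture also used in the river model of black holes \cite{HL}. These transformations do not commute, so rapidities no longer add.

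The present paper has two goals. The first is to find what replaces \eqref{ET} when there is no symmetry. We obtain an exact formula and sharp bounds. In particular, \eqref{law} turns into a lower bound on $|V|$ in every expanding synchronous frame. The second goal is to find which solutions of the Einstein equations obey \eqref{law} exactly. For analytic comoving perfect fluids, only the spherically symmetric ones do. The closest result of this kind that we know is the theorem that isotropy of several light-cone observables forces spherical symmetry of a dust universe \cite{Ellis,Clarkson}. Our hypothesis is a single scalar relation, and it does not assume that either velocity is isotropic.

In Sec.~2 we define the two velocities. In Sec.~3 we connect them and derive the bounds. Sec.~4 contains the converse theorem, Sec.~5 gives cosmological and black hole examples, and Sec.~6 the conclusions.

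\section{Two velocities in an arbitrary synchronous frame}

We set the speed of light and Newton's constant to unity and consider any smooth metric
\begin{equation}\label{metric}
ds^2=dt^2-\gamma_{ij}(t,x)\,dx^idx^j,\qquad K_{ij}=\tfrac12\dot\gamma_{ij}.
\end{equation}
The observer is comoving, that is, has constant $x^i$. At time $t$ we join the observer to the emitter by a geodesic of $\gamma_{ij}$, with arc length $l$ running from $0$ at the observer to $d$ at the emitter. We assume that this geodesic varies smoothly with $t$, as it does before the cut locus.

Let $e$ be its unit tangent and $e_A$, $A=1,2$, orthonormal vectors normal to it and parallel with respect to $\gamma_{ij}$. The longitudinal expansion rate $h$ and the transverse shear $\bs=(\sigma_1,\sigma_2)$ are
\begin{equation}
h=K_{ij}e^ie^j,\qquad \sigma_A=K_{ij}e^ie_A^j .
\end{equation}
We will use the integrals
\begin{equation}
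v(l)=\int_0^l h\,dl,\qquad v_{fl}=v(d),\qquad
v_\pm=\int_0^d\max(\pm h,0)\,dl,\qquad S=\int_0^d|\bs|\,dl ,
\end{equation}
so that $v_{fl}=v_+-v_-$. Let the peculiar velocity of the emitter have components $(v_\parallel,{\bf v}_\perp)$ in the frame $(e,e_A)$. The first variation of the length of a geodesic consists of the variation of the metric and the end-point term. Hence the first velocity is
\[
\dot d=v_{fl}+v_\parallel .
\]

For the second velocity we transport the 4-velocity $U$ of the emitter along the same curve with the Levi-Civita connection of \eqref{metric}. We have $\Gamma^0{}_{ij}=K_{ij}$ and $\Gamma^i{}_{0j}=K^i_j$, while $\Gamma^i{}_{jk}$ are the symbols of $\gamma_{ij}$. In the tetrad $(\partial_t,e,e_A)$ the transport equations are therefore
\begin{equation}\label{transport}
\frac{dU^0}{dl}=-hU_\parallel-\bs\cdot{\bf U}_\perp,\qquad
\frac{dU_\parallel}{dl}=-hU^0,\qquad
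\frac{d{\bf U}_\perp}{dl}=-\bs\,U^0 .
\end{equation}
At each point put $V_\parallel(l)=U_\parallel/U^0$ and $V_\perp(l)=|{\bf U}_\perp|/U^0$. At $l=d$ these describe the peculiar velocity. At $l=0$ they describe the transported velocity $V$, whose rapidity $\alpha\ge0$ is defined by $|V|=\tanh\alpha$.

\section{Connecting the velocities}

\subsection{Arbitrary peculiar velocity}

Since $1+U_\parallel^2=(U^0)^2(1-V_\perp^2)$, the variable $\beta=\arsinh U_\parallel$ satisfies
\[
\tanh\beta=\frac{V_\parallel}{\sqrt{1-V_\perp^2}},\qquad
\frac{d\beta}{dl}=-\frac{hU^0}{\sqrt{1+U_\parallel^2}}=-\frac{h}{\sqrt{1-V_\perp^2}} .
\]
Integrating from the emitter to the observer we get the exact relation
\begin{equation}\label{main}
\frac{V_\parallel(0)}{\sqrt{1-V_\perp^2(0)}}
=\tanh\left(\artanh\frac{v_\parallel}{\sqrt{1-v_\perp^2}}
+\int_0^d\frac{h\,dl}{\sqrt{1-V_\perp^2(l)}}\right).
\end{equation}
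By the last equation of \eqref{transport}, $V_\perp$ vanishes identically if and only if $v_\perp=0$ and $\bs\equiv0$. In that case \eqref{main} reduces to \eqref{ET}.

If $h\ge0$, the integral in \eqref{main} is at least $v_{fl}$. If $h>0$, it is strictly larger unless $V_\perp\equiv0$. Also $\alpha\ge\beta(0)$, because $\sinh^2\alpha=U_\parallel^2+U_\perp^2$ at $l=0$. We have obtained the following.

\medskip\noindent
{\bf (I)} {\it If $h\ge0$ along the geodesic, then for any peculiar velocity
\begin{equation}\label{lower}
|V|\ \ge\ \tanh\left(\artanh\frac{v_\parallel}{\sqrt{1-v_\perp^2}}+v_{fl}\right).
\end{equation}
For a comoving emitter this reads $|V|\ge\tanh v_{fl}$. When $h>0$, equality for a comoving emitter holds if and only if $\bs\equiv0$.}

\subsection{Comoving emitters}

From now on the emitter is comoving, and we express $\alpha$ through $h$ and $\bs$ alone. Transport the 4-velocity of the observer outwards and call its components $(L,-P,-{\bf Q})$. With a prime for $d/dl$,
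\begin{equation}\label{LPQ}
L'=hP+\bs\cdot{\bf Q},\qquad P'=hL,\qquad {\bf Q}'=\bs L,\qquad L^2=1+P^2+Q^2 ,
\end{equation}
and the initial values are $(1,0,0)$. Transport preserves scalar products, so $\cosh\alpha=L(d)$.

Solving $(L\pm P)'=\pm h(L\pm P)+\bs\cdot{\bf Q}$ and adding the two solutions gives
\[
L(l)=\cosh v(l)+\int_0^l dl_2\int_0^{l_2}dl_1\,
\cosh[v(l)-v(l_2)]\;\bs(l_2)\cdot\bs(l_1)\,L(l_1).
\]
This is a Volterra equation with a continuous kernel, so its iteration converges. With $l_0=0$ and $l_{2m+1}=d$ in the $m$-th term,
\begin{equation}\label{series}
\cosh\alpha=\cosh v_{fl}+\sum_{m\ge1}\ \int\limits_{0<l_1<\dots<l_{2m}<d}
\prod_{j=1}^m\bs(l_{2j-1})\cdot\bs(l_{2j})
\prod_{j=0}^m\cosh[v(l_{2j+1})-v(l_{2j})]\;d^{2m}l .
\end{equation}

The intervals $(l_{2j},l_{2j+1})$ are disjoint. Hence the positive increments of $v$ in the last product add up to at most $v_+$, and the negative ones to at most $v_-$ in modulus. Since $\cosh x\cosh y\le\cosh(x+y)$ for $x,y\ge0$, this product is at most $\cosh v_+\cosh v_-$. The ordered integral of $\prod|\bs(l_j)|$ equals $S^{2m}/(2m)!$. Therefore, for any sign of $h$,
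\begin{equation}\label{general}
|\Delta|\le\cosh v_+\cosh v_-\,(\cosh S-1),\qquad \Delta\equiv\cosh\alpha-\cosh v_{fl}.
\end{equation}

To test this bound, divide the path into three consecutive portions. In the first, $\bs=0$ and $h\ge0$ has integral $v_+$. In the second, $h=\sigma_2=0$, $\int|\sigma_1|dl=S$ and $\int\sigma_1dl=S_0$, where $S_0\in[0,S]$ is arbitrary. In the third, $\bs=0$ and $h\le0$ has integral $-v_-$. Each portion acts in \eqref{LPQ} as a pure boost, and
\[
L(d)=\cosh v_+\cosh v_-\cosh S_0-\sinh v_+\sinh v_- ,
\]
that is, $\Delta=\cosh v_+\cosh v_-(\cosh S_0-1)$. So $\Delta$ takes every value between zero and the bound \eqref{general}.

Any smooth profiles $h(l)$, $\bs(l)$ occur in a solution of the Einstein equations. Take a flat slice with coordinates $(l,y^1,y^2)$ and put
\[
K_{ij}=\partial_i\partial_j\Big(F(l)+y^Af_A(l)+\tfrac12k_0|y|^2\Big),\qquad F''=h,\quad f_A'=\sigma_A .
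\]
The line $y=0$ has the required profiles, and the momentum constraint holds identically. The Hamiltonian constraint defines the density $\rho$. On the line it gives $8\pi\rho=k_0^2+2k_0h-|\bs|^2$, so $\rho>0$ near the segment for large $k_0$. Smooth dust data with positive density that satisfy the constraints have a local development \cite{FB}. The dust starts normal to the slice and moves on geodesics, so it is at rest in the synchronous frame.

Combining this with (I), we have proved the following.

\medskip\noindent
{\bf (II)} {\it In every synchronous metric \eqref{series} and \eqref{general} hold, and the upper bound on $\Delta$ is attained. If $h\ge0$, then
\begin{equation}\label{range}
\cosh v_{fl}\ \le\ \frac1{\sqrt{1-V^2}}\ \le\ \cosh v_{fl}\,\cosh S .
\end{equation}
For given $v_{fl}\ge0$ and $S\ge0$, every value in this interval occurs in a dust space-time.}
\medskip

The condition $h\ge0$ cannot be dropped from the lower bound. Given any $v_+>v_->0$, choose $S_1$ with $\cosh S_1\sinh v_-=\sinh v_+$. A portion of shear $S_1$ followed by a contraction $v_-$ produces $P=-\sinh v_+$. A portion of opposite shear brings $\bf Q$ to zero without changing $P$. A final expansion $v_+$ returns the vector to $(1,0,0)$. Thus an arbitrarily small amount of contraction allows $V=0$ with arbitrarily large $v_{fl}$.

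There is also a bound in terms of the local anisotropy. Suppose that at each point of the path the smallest and largest eigenvalues of $K^i_j$ satisfy $0<H_1\le H_3\le\nu H_1$, with $\nu$ constant. From \eqref{LPQ}, $L'\le|Ke|\sqrt{L^2-1}$, so $\alpha\le\int_0^d|Ke|\,dl$. The matrix $(K-H_1)(K-H_3)$ is non-positive, which gives the Kantorovich inequality
\[
|Ke|^2\le(H_1+H_3)h-H_1H_3\le\frac{(H_1+H_3)^2}{4H_1H_3}\,h^2 .
\]
Consequently
\begin{equation}\label{pinch}
\tanh v_{fl}\le|V|\le\tanh\Big(\frac{1+\nu}{2\sqrt\nu}\,v_{fl}\Big).
\end{equation}
For $\nu=1.1$ the rapidity exceeds $v_{fl}$ by less than $0.12\%$ at any distance. We show in Sec.~5 that the constant is optimal.

\subsection{When the hyperbolic tangent formula is exact}

Suppose that \eqref{law} holds for all comoving emitters on the geodesic, with no assumption on the sign of $h$. Then $L=\cosh v(l)$, and \eqref{LPQ} gives in turn $P=\sinh v(l)$, ${\bf Q}=0$ and $\bs=0$. The converse follows from \eqref{series}. So {\it \eqref{law} holds all along a geodesic if and only if its tangent is everywhere an eigenvector of $K^i_j$.} In particular, it holds along all geodesics if and only if the frame is shear-free.

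We will also need a local version. If $\bs=\bs_nl^n+O(l^{n+1})$, the terms with $m\ge2$ in \eqref{series} are $O(d^{4n+4})$, and the term $m=1$ gives
\begin{equation}\label{order}
\Delta=\frac{|\bs_n|^2}{2(n+1)^2}\,d^{2n+2}+O(d^{2n+3}).
\end{equation}
Hence $\Delta=O(d^{2N+2})$ if and only if $\bs=O(l^N)$.

\section{Connecting the velocity formula with symmetry}

Kinematics alone cannot force any symmetry, since $\gamma_{ij}=a^2(t)\gamma^0_{ij}(x)$ obeys \eqref{law} for arbitrary $\gamma^0_{ij}$. We now impose the Einstein equations with a perfect fluid at rest in the frame \eqref{metric}. This covers all irrotational dust solutions. No equation of state is assumed, and a cosmological constant is included in the density $\rho$ and the pressure $p$. With $\theta=K^i_i$, and with $\nabla$ and $R_{ij}$ referring to $\gamma_{ij}$, the equations are \cite{LL}
\begin{align}
\nabla_jK^j_i-\partial_i\theta&=0,\label{mom}\\
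R^i_j+\partial_tK^i_j+\theta K^i_j&=4\pi(\rho-p)\,\delta^i_j,\label{evol}\\
R+\theta^2-K^i_jK^j_i&=16\pi\rho.\label{ham}
\end{align}

\subsection{Expansion about the observer}

Fix one observer, an open time interval $I$ and $t_0\in I$. As comoving coordinates choose Riemann normal coordinates of $\gamma(t_0)$ on a ball centred at the observer, so that
\begin{equation}\label{normal}
\gamma_{ij}(t_0,x)\,x^j=x^i .
\end{equation}
Let $\bar\gamma$ be the average of the tensor $\gamma$ over the linear action of $O(3)$ on $x$, and put $\epsilon=\gamma-\bar\gamma$. Barred quantities are computed from $\bar\gamma$. We write $O(|x|^n)$ for a quantity whose Taylor series at $x=0$ starts at degree $n$ or higher for all $t\in I$. Such relations can be differentiated in $t$.

We show, for each $N\ge1$, that $\epsilon=O(|x|^N)$ if and only if $\bs=O(l^N)$ on all geodesics from the observer at all $t\in I$.

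If $\bs=O(l)$ in all directions, every vector at $x=0$ is an eigenvector of $K$. Then $K^i_j(t,0)=H(t)\delta^i_j$ and $\gamma_{ij}(t,0)=a^2(t)\delta_{ij}$, with $H=\dot a/a$. So $\epsilon=O(|x|)$, which starts an induction.

Now assume $\epsilon=O(|x|^n)$ for some $n\ge1$ and write
\[
\epsilon_{ij}=a^2b_{ij}(t,x)+O(|x|^{n+1}),\qquad c_{ij}=\tfrac12\dot b_{ij},
\]
where $b_{ij}$ is a homogeneous polynomial of degree $n$ in $x$. Indices of $b$, $c$ and $x$ are moved with $\delta_{ij}$. Reflection symmetry gives $\bar\gamma_{ij}=a^2\delta_{ij}+O(|x|^2)$. From $K=\frac12\gamma^{-1}\dot\gamma$ we find
\begin{equation}\label{Kexp}
K^i_j=\bar K^i_j+c_{ij}+O(|x|^{n+1}),\qquad \bar K^i_j=H\delta^i_j+O(|x|^2).
\end{equation}
The Christoffel symbols of $\gamma$ and $\bar\gamma$ differ by $O(|x|^{n-1})$.

\smallskip
{\it The shear.} Consider the geodesics of $\gamma$ and $\bar\gamma$ that leave the origin with tangent $u/a$, where $u$ is a Euclidean unit vector. By the geodesic equation their tangents differ by $O(l^n)$ and their positions by $O(l^{n+1})$. The barred geodesic is radial, so $\bar K\bar e=\bar h\bar e$, and $\bar K-\bar h=O(l^2)$ along it. Thus \eqref{Kexp} gives
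\[
K^i_je^j=\bar h\,e^i+a^{-n-1}l^n\,c_{ij}(t,u)u^j+O(l^{n+1}).
\]
It follows that $\bs=O(l^n)$, which proves one direction of the equivalence. If moreover $\bs=O(l^{n+1})$ in all directions and at all times, then
\begin{equation}\label{eigen}
c_{ij}x^j=\lambda x_i ,
\end{equation}
where $\lambda$ is smooth for $x\ne0$ and homogeneous of degree $n$. It remains to deduce from \eqref{eigen} that $b=0$.

\smallskip
{\it The field equations.} Tensors built from $\bar\gamma$ are $O(3)$-invariant. Tensors obtained from $b$ or $c$ by flat derivatives and contractions have zero average. If a sum of two such tensors vanishes, averaging shows that each of them vanishes.

Apply this to the terms of degree $n-1$ in \eqref{mom}. The Christoffel symbols there multiply only $K^i_j-H\delta^i_j=O(|x|)$, so their variation does not contribute at this degree. We get
\begin{equation}\label{linmom}
\partial_jc_{ij}-\partial_ic_{jj}=0 .
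\end{equation}
Next, $R^i_j-\bar R^i_j=a^{-2}R^{(1)}_{ij}+O(|x|^{n-1})$, where
\[
2R^{(1)}_{ij}=\partial_k\partial_ib_{kj}+\partial_k\partial_jb_{ki}-\partial_k\partial_kb_{ij}-\partial_i\partial_jb_{kk}.
\]
For $n=1$ this tensor is zero. For $n\ge2$ take the trace-free part of \eqref{evol} at degree $n-2$. The terms with $K$ differ from their barred values only at degree $n$ and higher, so $R^{(1)}_{ij}=\phi\,\delta_{ij}$. The identity $\partial_jR^{(1)}_{ij}=\frac12\partial_iR^{(1)}_{jj}$ makes $\phi$ independent of $x$, and its average is zero. Hence $R^{(1)}_{ij}=0$ for all $t\in I$.

In three dimensions this means that the whole linearized Riemann tensor of $b$ vanishes. Differentiating in $t$, the same is true for $c$. These are the Saint-Venant compatibility conditions, so at each time
\[
b_{ij}=\partial_i\xi_j+\partial_j\xi_i,\qquad c_{ij}=\partial_i\eta_j+\partial_j\eta_i ,
\]
with $\xi$ and $\eta$ homogeneous polynomials of degree $n+1$.

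\smallskip
{\it Vanishing of $b$.} By Euler's identity for homogeneous functions, \eqref{eigen} and its contraction with $x$ read
\begin{equation}\label{euler}
\partial_i(x\cdot\eta)+n\eta_i=\lambda x_i,\qquad (2n+2)\,x\cdot\eta=\lambda|x|^2 .
\end{equation}
Equation \eqref{linmom} says that ${\rm curl\,curl}\,\eta=0$. Applying ${\rm curl\,curl}$ to the first equation of \eqref{euler} gives
\[
0=\partial_i\partial_j(\lambda x_j)-\partial_j\partial_j(\lambda x_i)=(n+1)\,\partial_i\lambda-x_i\,\partial_j\partial_j\lambda .
\]
So the gradient of $\lambda$ is radial, and $\lambda$ depends only on $t$ and $|x|$. By \eqref{euler} the field $\eta$ is then $O(3)$-invariant, and so is $c$. Since $c$ has zero average, $c=0$, and $b$ does not depend on time.

At $t=t_0$ both $\gamma$ and $\bar\gamma$ satisfy \eqref{normal}, so $b_{ij}x^j=0$. Then \eqref{euler} holds for $\xi$ with $\lambda=0$, which gives $x\cdot\xi=0$ and then $\xi=0$. Thus $b=0$, and the induction is complete.

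If $\gamma$ is analytic in $x$ and $\epsilon$ vanishes to all orders, then $\gamma$ and each of its rotated copies have the same Taylor series and coincide on the ball. Together with \eqref{order} this proves the following.

\medskip\noindent
{\bf (III)} {\it Let \eqref{metric} be a smooth solution with a comoving perfect fluid, and let $N\ge1$. An observer finds $\Delta=O(d^{2N+2})$ in all directions at all $t\in I$ if and only if $\gamma=\bar\gamma+O(|x|^N)$. If the metric is analytic in $x$, then \eqref{law} holds for all nearby comoving emitters at all $t\in I$ if and only if the space-time is spherically symmetric about the observer near this part of the world line.}
\medskip

For dust, this characterizes the analytic Lema\^{\i}tre--Tolman--Bondi models with the observer at the centre. A single instant would not be enough. Indeed, for any $\gamma_{ij}$ the data $K_{ij}=H\gamma_{ij}$ with a large constant $H$ locally satisfy the constraints with $\rho>0$, and they obey \eqref{law} on the initial slice.

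\subsection{Smooth metrics with an isotropic Hubble law}

Analyticity can be dropped if, besides \eqref{law}, the flow velocity depends only on time and distance. Let $r(t,x)$ be the distance from the observer, and work at small $r$. The assumptions are
\[
K^i_j\,\partial_ir=h\,\partial_jr,\qquad \dot r=v_{fl}(t,r).
\]
Then $h=\partial_rv_{fl}$ and its derivative $\dot h$ at fixed $x$ depend only on $t$ and $r$. Since $\partial_i\dot r=h\,\partial_ir$, differentiating the first assumption gives $(\partial_tK^i_j)\partial_ir=\dot h\,\partial_jr$. In geodesic polar coordinates \eqref{evol} now yields
\begin{equation}\label{ric}
R_{rA}=0,\qquad R_{rr}=4\pi(\rho-p)-\dot h-\theta h .
\end{equation}
The fluid moves on geodesics, so its equation of motion gives $p=p(t)$.

Fix $t$ and let a prime denote $\partial_r$. Write
\[
\gamma=dr^2+\omega,\qquad \tfrac12\omega'=\mu\,\omega+\hat\chi,\qquad K=h\,dr^2+\kappa\,\omega+\hat k ,
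\]
where $\omega$ is the metric of the sphere $r=const$, and $\hat\chi$, $\hat k$ are trace-free tensors on it. Let $D$ be its connection and $G$ its Gaussian curvature.

The Codazzi equation with $R_{rA}=0$, and the tangential part of \eqref{mom} with $Dh=0$, give
\begin{equation}\label{div}
D^B\hat\chi_{AB}=D_A\mu,\qquad D^B\hat k_{AB}=D_A\kappa .
\end{equation}
We also have three radial equations:
\begin{align}
\kappa'&=\mu(h-\kappa)-\tfrac12\hat\chi\cdot\hat k,\nonumber\\
G'&=-2\mu G,\label{radial}\\
\mu'&=-\tfrac12(G+\mu^2+\kappa^2)+h\kappa-\tfrac34|\hat\chi|^2+\tfrac14|\hat k|^2+\dot h+h^2+4\pi p .\nonumber
\end{align}
The first is the radial part of \eqref{mom}. The second is the variation formula $G'=D^A(D^B\hat\chi_{AB}-D_A\mu)-2\mu G$ combined with \eqref{div}. The third follows from \eqref{ric} and \eqref{ham} after substituting the Riccati and Gauss equations
\[
R_{rr}=-2\mu'-2\mu^2-|\hat\chi|^2,\qquad R=2R_{rr}+2G-2\mu^2+|\hat\chi|^2 .
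\]

For small $r$ we have $\mu=O(r^{-1})$ and $0<G=O(r^{-2})$, while $h$, $\kappa$, $|\hat\chi|$ and $|\hat k|$ are bounded. Any symmetric trace-free tensor $T$ on a closed surface satisfies \cite{CK}
\begin{equation}\label{hodge}
\oint\big(|DT|^2+2G|T|^2\big)=2\oint|{\rm div}\,T|^2 .
\end{equation}
By \eqref{div}, the integrals of $|D\hat\chi|^2$ and $|D\hat k|^2$ are therefore at most $2J$, where
\[
J(r)=\oint\big(|D\mu|^2+|D\kappa|^2+r^2|DG|^2\big).
\]
Apply $D$ to \eqref{radial}. The functions $h$, $\dot h$ and $p$ are constant on the sphere. So each of $|D\mu'|$, $|D\kappa'|$ and $r|DG'|$ is bounded by a constant times
\[
r^{-1}\big(|D\mu|+|D\kappa|+r|DG|+|D\hat\chi|+|D\hat k|\big).
\]
Differentiating the metric, the area element and the weight $r^2$ in $J$ contributes $O(r^{-1})J$. Hence $J'\le CJ/r$ for some constant $C$, and $r^{-C}J$ does not increase.

By (III), $\gamma$ and $K$ agree with $\bar\gamma$ and $\bar K$ to infinite order at the observer, and so do the exponential maps. For the barred tensors $J$ vanishes identically. Thus $J=O(r^N)$ for every $N$, so $r^{-C}J\to0$ as $r\to0$, and therefore $J\equiv0$.

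It follows that $\mu$ and $\kappa$ depend only on $t$ and $r$, and \eqref{hodge} gives $\hat\chi=\hat k=0$. At $t_0$ the equation $\omega'=2\mu\omega$, with $\omega/r^2$ tending to the round metric, shows that $\gamma(t_0)$ is $O(3)$-invariant. The equation $\dot r=v_{fl}(t,r)$ with $r(t_0,x)=|x|$ shows that $r$ depends only on $t$ and $|x|$. Finally,
\[
\dot\gamma_{ij}=2\kappa\gamma_{ij}+2(h-\kappa)\,\partial_ir\,\partial_jr
\]
is a linear equation with invariant coefficients and invariant initial data, so $\gamma(t)$ is invariant. The converse is immediate, and we have obtained the following.

\medskip\noindent
{\bf (IV)} {\it A smooth solution with a comoving perfect fluid is locally spherically symmetric about an observer during $I$ if and only if, for all nearby comoving emitters and all $t\in I$, formula \eqref{law} holds and $v_{fl}$ depends only on $t$ and $d$.}

\section{Some examples}

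\subsection{Anisotropic cosmological metric}

Consider the Bianchi I metric $ds^2=dt^2-\sum_ia_i^2(t)(dx^i)^2$ with $H_i=\dot a_i/a_i$. Its spatial geodesics are straight lines with direction cosines $n_i$. Along them $h$ and $\bs$ are constant, so \eqref{transport} is a single boost and
\[
v_{fl}=d\sum_iH_in_i^2,\qquad |V|=\tanh\Big(d\sqrt{\textstyle\sum_iH_i^2n_i^2}\,\Big).
\]
Take $0<H_1\le H_2\le H_3=\nu H_1$ and $n_1^2=\nu/(1+\nu)$, $n_2=0$. Then $\alpha/v_{fl}=(1+\nu)/(2\sqrt\nu)$, so the upper bound \eqref{pinch} is attained at every distance.

In the Kasner solution with exponents $(-\frac13,\frac23,\frac23)$, the directions with $n_1^2=2/3$ have $v_{fl}=0$ and $|V|=\tanh\big(\sqrt2\,d/(3t)\big)$. An object whose distance is momentarily constant can thus have a transported velocity arbitrarily close to that of light. Here the upper bound \eqref{range} is attained in vacuum.

\subsection{Black hole metric}

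The Lema\^{\i}tre slices of the Schwarzschild metric are flat. The particles of the frame move in them with velocity ${\bf u}=-\sqrt{r_g/r}\;\hat{\bf r}$, where $r$ is now the areal radius, and $K_{ij}=\partial_iu_j$ in Cartesian coordinates. For a straight segment making a local angle $\vartheta$ with the radial direction,
\[
h=\sqrt{r_g/r^3}\,\big(\tfrac32\cos^2\vartheta-1\big),\qquad
|\bs|=\tfrac32\sqrt{r_g/r^3}\;|\sin\vartheta\cos\vartheta| .
\]
By Sec.~3.3, the radial lines treated in \cite{ET} are the only ones along which \eqref{law} holds identically.

Consider a non-radial segment on which $\cos^2\vartheta>2/3$. There $h>0$ and $\bs$ keeps its direction. If $\delta{\bf u}$ is the flow velocity at the emitter minus that at the observer, then $v_{fl}=\delta u_\parallel$ and $S=|\delta{\bf u}_\perp|$. Statements (I) and (II) give
\[
\cosh\delta u_\parallel<\frac1{\sqrt{1-V^2}}\le\cosh\delta u_\parallel\,\cosh|\delta{\bf u}_\perp| .
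\]
This holds on either side of the horizon and for segments crossing it.

\section{Conclusions}

We have connected the two velocities in an arbitrary synchronous frame by the exact formulae \eqref{main} and \eqref{series}. When space expands along the path, the flow velocity is a lower bound for the transported rapidity of a comoving object, and \eqref{range} gives exactly the values allowed by a given amount of shear. Any contraction along the path can destroy this lower bound.

For analytic solutions with a comoving perfect fluid, the spherical symmetry assumed in \cite{ET} is also necessary for the hyperbolic tangent formula to hold around an observer over an interval of time. For smooth solutions, the order in distance at which the formula first fails determines the order at which spherical symmetry first fails. Exact symmetry of a smooth solution follows if the Hubble law is also isotropic. We have not settled whether this extra assumption can be removed in the non-analytic case.

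\begin{thebibliography}{99}
\bibitem{Davis} T. M. Davis and C. H. Lineweaver, Publ. Astron. Soc. Aust. {\bf 21}, 97 (2004).
\bibitem{Synge} J. L. Synge, {\it Relativity: The General Theory} (North-Holland, 1960).
\bibitem{Bunn} E. F. Bunn and D. W. Hogg, Am. J. Phys. {\bf 77}, 688 (2009), arXiv:0808.1081.
\bibitem{Kaiser} N. Kaiser, MNRAS {\bf 438}, 2456 (2014), arXiv:1312.1190.
\bibitem{Bolos} V. J. Bol\'os, Commun. Math. Phys. {\bf 273}, 217 (2007).
\bibitem{Chod} M. Chodorowski, MNRAS {\bf 413}, 585 (2011), arXiv:0911.3536.
\bibitem{Kaya} A. Kaya, Am. J. Phys. {\bf 79}, 1151 (2011), arXiv:1107.5168.
\bibitem{Shojai} F. Shojai and A. Shojai, {\it The equivalence principle and the relative velocity of local inertial frames}, arXiv:1505.06691.
\bibitem{ET} E. D. Emtsova and A. V. Toporensky, Grav. Cosmol. {\bf 26}, 50 (2020), arXiv:1901.03602.
\bibitem{TZ} A. V. Toporensky and O. B. Zaslavskii, {\it Flow and peculiar velocities for generic motion in spherically symmetric black holes}, arXiv:2011.08048.
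\bibitem{HL} A. J. S. Hamilton and J. P. Lisle, Am. J. Phys. {\bf 76}, 519 (2008), arXiv:gr-qc/0411060.
\bibitem{Ellis} G. F. R. Ellis, S. D. Nel, R. Maartens, W. R. Stoeger and A. P. Whitman, Phys. Rep. {\bf 124}, 315 (1985).
\bibitem{Clarkson} C. Clarkson, {\it Establishing homogeneity of the universe in the shadow of dark energy}, arXiv:1204.5505.
\bibitem{FB} Y. Four\`es-Bruhat, Bull. Soc. Math. France {\bf 86}, 155 (1958).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\it The Classical Theory of Fields}, 4th ed., \S97.
\bibitem{CK} D. Christodoulou and S. Klainerman, {\it The Global Nonlinear Stability of the Minkowski Space} (Princeton University Press, 1993), Sec.~2.2.
\end{thebibliography}

\end{document}
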